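\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{openproblem}{Open Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\Cbar}{\overline{\mathcal C}}
\newcommand{\VPbar}{\overline{\mathsf{VP}}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Robust Hitting Sets for the Closure of Small Algebraic Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
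\maketitle

\begin{abstract}
A set $\cH$ is an $\eps$-robust hitting set for a class of polynomials if every $f$ in the class has absolute value at least $\eps\|f\|_2$ somewhere on $\cH$. Forbes and Shpilka constructed such a set in $\PSPACE$ for the limits of $n$-variate circuits of size $s$ and degree $r$. It has $(nsr)^{O(1)}$ points, and $\eps=(nr)^{-\Theta(n+r)}$.

We determine the best possible robustness and construct sets that attain it. For polynomially related parameters and every $m\ge s\log^2 s$, the optimum over sets of $m$ points in $[-1,1]^n$ is
\[
\eps=\Theta\left(\min\left\{1,\frac{\log(m/s)}{\min\{n,r\}}\right\}\right)^{r/2}.
\]
Moreover, $\Theta(s\log s)$ points are necessary and sufficient for robustness independent of $n$, and $18s$ points give robustness $(nsr)^{-O(r)}$. The coordinates have logarithmically many bits. The construction runs in the counting hierarchy, which was recently shown to suffice for hitting sets with no robustness guarantee.

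The main ingredient is a sharp moment inequality for polynomials on the cube, which replaces the loss in the Carbery--Wright inequality by its square root.
\end{abstract}

\section{Introduction}

How much of the norm of a polynomial in $\VPbar$ can be seen on a small set of points that is fixed in advance? Here $\VPbar$ is the class of limits of polynomials that have small algebraic circuits. A hitting set guarantees only that each nonzero polynomial in the class takes some nonzero value. A \emph{robust} hitting set guarantees a value of at least $\eps\|f\|_2$, where the norm is taken over the cube $[-1,1]^n$. This inequality passes to limits. Applied to differences, it also shows that evaluation on the set has a Lipschitz inverse on circuits of about half the size.

Heintz and Schnorr \cite{HS} showed that a random set of polynomial size hits $\VPbar$. Mulmuley \cite{Mul}, motivated by Noether normalization, asked for the complexity of producing a set that is certain to work. Forbes and Shpilka \cite{FS} introduced robust hitting sets for this purpose. Their main theorem is a $\PSPACE$ algorithm that outputs $(nsr)^{O(1)}$ points with robustness
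\begin{equation}\label{eq:FS}
\tfrac14\,(C_{CW}\,nr)^{-r}\,(32nr^2)^{-n},
\end{equation}
where $C_{CW}$ is an absolute constant. The points come from a grid with $\Theta((n+r)\log(nr))$ bits per coordinate.

Later work addressed the field and the complexity class. Guo, Saxena and Sinhababu \cite{GSS} obtained hitting sets in $\PSPACE$ in every characteristic, by a reduction to approximate polynomial satisfiability. Building on Andrews, Garg and Schost \cite{AGS}, three recent papers \cite{BSTW,AHPS,AGOS} placed that problem in the counting hierarchy $\CH$. This gives a $\CH$ construction of hitting sets \cite{AHPS,BSTW}. These reductions certify that values are nonzero, and do not control their size. To our knowledge, \eqref{eq:FS} has remained the best stated bound on robustness.

\subsection{Our results}

Let $\Cbar(n,s,r)$ be the set of complex $n$-variate polynomials of degree at most $r$ that are limits of circuits of size $s$. We do not assume homogeneity. We require all points to lie in $[-1,1]^n$. Some such convention is needed, because dilating the points by $\lambda$ multiplies the values of a form by $\lambda^r$. (The points in \cite{FS} may have coordinates as large as $r+1$.) Write $\|f\|_\cH=\max_{v\in\cH}|f(v)|$.

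\begin{theorem}[Main theorem]\label{thm:main}
There is an absolute constant $c>0$ for which the following holds. Let $n,s,r\ge1$ and $m\ge18s$ be given in unary, and put
\[
b=\lceil\log(2nrm)\rceil,\qquad t=\frac{m}{sb}.
\]
In deterministic polynomial time with an oracle in $\CH$, and hence in polynomial space, one can construct a set $\cH\subset[-1,1]^n$ of at most $m$ points, with dyadic coordinates of $O(b)$ bits, such that
\[
\|f\|_\cH\ \ge\ \left(c\cdot2^{-320/t}\cdot\min\left\{1,\sqrt{\frac{\log(2+t)}{\min\{n,qr\}}}\right\}\right)^{r}\|f\|_q
\]
for every $f\in\Cbar(n,s,r)$ and every $q\in[2,\infty]$.
\end{theorem}

For example, $O(s\log(2nsr))$ points give robustness $\Omega(1/\min\{n,r\})^{r/2}$. For constant degree this is a constant, whereas \eqref{eq:FS} is $n^{-\Theta(n)}$. With only $18s$ points the robustness is $(2nsr)^{-O(r)}$.

The next theorem bounds the robustness of every set, however it is constructed. The polynomials in it are homogeneous and are computed exactly.

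\begin{theorem}[Limits on robustness]\label{thm:limits}
There is an absolute constant $C_0\ge32$ for which the following holds. Let $s\ge C_0(n+\log r)$ and $m\ge2s$, and let $\cH\subset[-1,1]^n$ have at most $m$ points. Each bound below holds for some nonzero real form $f$ of degree $r$ that has a homogeneous circuit of size at most $s$.
\begin{enumerate}
\item For any given $q\in[2,\infty]$:
$\ \|f\|_\cH\le\left(C\min\left\{1,\frac{\log m}{\min\{n,qr\}}\right\}\right)^{r/2}\|f\|_q$.
\item If $s\le n^a$:
$\ \|f\|_\cH\le\left(C_a\,\frac{\log(m/s)}{\min\{n,r\}}\right)^{r/2}\|f\|_2$.
\item If $s\le n^a$ and $r>a$:
$\ \|f\|_\cH\le\left(C_a\,n^{-c_as/m}\right)^{r}\|f\|_2$.
\end{enumerate}
Here $C$ is absolute, $a$ is any positive integer, and $C_a,c_a>0$ depend only on $a$.
\end{theorem}

Let $\eps_q^*$ be the largest $\eps$ for which some set of at most $m$ points in the cube satisfies $\|f\|_\cH\ge\eps\|f\|_q$ on all of $\Cbar(n,s,r)$.

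\begin{corollary}[The optimal robustness]\label{cor:opt}
Let $s\ge C_0(n+\log r)$.
\begin{enumerate}
\item If $m\ge s^2\log^2(2nr)$, then $(\eps_q^*)^{2/r}=\Theta\big(\min\big\{1,\frac{\log m}{\min\{n,qr\}}\big\}\big)$ for all $q\in[2,\infty]$.
\item If $s,r\le n^a$ and $m\ge s\log^2s$, then $(\eps_2^*)^{2/r}=\Theta_a\big(\min\big\{1,\frac{\log(m/s)}{\min\{n,r\}}\big\}\big)$.
\end{enumerate}
In both cases the set from Theorem~\ref{thm:main} attains the bound.
\end{corollary}

\begin{proof}
In the first case $t\ge\sqrt m/(2+\log m)$. In the second, $b=O_a(\log s+\log(m/s))=O_a(\sqrt{m/s})$, so $t=\Omega_a(\sqrt{m/s})$. Now compare Theorems~\ref{thm:main} and~\ref{thm:limits}.
\end{proof}

For fixed $r>a$ and $s\le n^a$, the third part of Theorem~\ref{thm:limits} shows that constant robustness needs $\Omega(s\log s)$ points. This matches Theorem~\ref{thm:main}.

Our improvements concern size, robustness and bit length. We do not lower the complexity class below $\CH$, and the question in \cite{FS} of a construction in the polynomial hierarchy remains open. There is also a narrow window in which our bounds differ by a factor of up to $O(\log\log s)^{r/2}$.

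\begin{openproblem}
Determine $(\eps_2^*)^{1/r}$ up to a constant factor when $s\log s\le m\le s\log^2s$.
\end{openproblem}

\subsection{Sketch of proof}

Forbes and Shpilka apply the Carbery--Wright inequality \cite{CW} to each member of a metric net of polynomials. They then certify a candidate set using the supremum norm. The discretization and the change of norm both involve factors exponential in $n$. We avoid both steps by working with quantiles. We ask that, for every small circuit $f$, the region $\{x:|f(x)|\le\|f\|_\cH\}$ have measure at least $2^{-O(1/t)}$. These regions are described by $O(s)$ parameters. Counting sign patterns and double sampling, as in \cite{VC,HW,GJ}, shows that a random set has this property.

Next we must compare a quantile of $|f|$ with its norm. For general convex bodies, the $q$-th and $p$-th norms of $|f|^{1/r}$ differ by a factor of $O(q/p)$ when $1\le p\le q$ \cite{CW}. This would give the exponent $r$ in Corollary~\ref{cor:opt}. To reach $r/2$ we prove that on the cube the factor is $O(\sqrt{q/p})$. The key step is that adding independent complex noise to every coordinate increases every $L_\alpha$ norm of $f$ by at most $C^r$, even for $\alpha$ close to zero. It follows that $f$ is bounded on a large complex neighborhood of a typical point. By concentration of measure, almost every point is close to a typical one, and we extrapolate along the line that joins them.

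Finally we must certify the set. The norm $\|f\|_2$ is an integral, and we have no short formula for it in the parameters of the circuit. Instead we test the candidate against a second random sample. Each such test is an existential sentence over the reals, and we take the majority over all second samples.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:anti} proves the moment inequality and its consequence for quantiles. Section~\ref{sec:family} counts the sublevel sets of small circuits. Section~\ref{sec:robust} gives the test for robustness and proves Theorem~\ref{thm:limits}. Section~\ref{sec:etr} expresses the test over the reals, and Section~\ref{sec:construction} proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
\begin{itemize}
\item $n$, $s$, $r$ and $m$ are the number of variables, the circuit size, the degree and the number of points.
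\item $\log$ is the logarithm to base $2$, and $\iota=\sqrt{-1}$.
\item $\mu$ is the uniform probability measure on $[-1,1]^n$.
\item $\|v\|$ is the Euclidean norm of a vector $v$.
\item $G_D=\{-1+(2j-1)/D:1\le j\le D\}^n$ is the grid, and $\nu_D$ is the uniform probability measure on it.
\end{itemize}

\subsection{Algebraic circuits}

We use circuits with addition and multiplication gates whose leaves are variables or complex constants. As in \cite{FS}, size is the number of wires. A polynomial of degree at most $r$ belongs to $\Cbar(n,s,r)$ if it is a coefficientwise limit of polynomials, of any degree, computed by circuits of size at most $s$. The formal statement in \cite{FS} concerns the closure of the specializations of a universal circuit. That class is contained in $\Cbar(n,O(sr^4),r)$.

\subsection{Norms of polynomials}

We write $\|f\|_q$ for the norm of $f$ in $L_q(\mu)$. For $f$ of degree at most $r$ and $1\le p\le\infty$, put
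\[
N_p(f)=\big\||f|^{1/r}\big\|_p .
\]
Thus $N_p$ is nondecreasing in $p$, and $\|f\|_q=N_{qr}(f)^r$. For complex polynomials, \cite{FS} also uses a norm over the complex cube. To treat that norm, with points in the complex cube, apply Theorem~\ref{thm:main} to $f(x+\iota x')$ as a polynomial in $2n$ variables.

\begin{lemma}[Rounding]\label{lem:round}
If $\deg f\le r$, $\tau\ge0$ and $A=\{x:|f(x)|\le\tau\}$, then $|\mu(A)-\nu_D(A)|\le2nr/D$.
\end{lemma}

\begin{proof}
On an axis-parallel line, the real polynomial $|f|^2-\tau^2$ either vanishes identically or has at most $2r$ roots. Divide $[-1,1]$ into $D$ equal intervals. The indicator of $A$ is constant on the interior of all but at most $2r$ of them. So moving one uniform coordinate to the midpoint of its interval changes the probability of $A$ by at most $2r/D$. Do this for each coordinate in turn.
\end{proof}

\section{Anti-concentration results for polynomials}\label{sec:anti}

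Throughout this section $f\in\C[x_1,\dots,x_n]$ is nonzero and has degree at most $r$.

\begin{theorem}[Moment comparison on the cube]\label{thm:moments}
For all $1\le p<\infty$ and $1\le q\le\infty$,
\[
N_q(f)\le64\left(1+\sqrt{\frac{\min\{q,n\}}{p}}\right)N_p(f).
\]
\end{theorem}

We use standard facts about subharmonic functions \cite{Ran}. If $g,g'$ are univariate polynomials and $\alpha,\alpha'>0$, then $|g|^\alpha|g'|^{\alpha'}$ is subharmonic. The mean of a subharmonic function over a circle with fixed center is a nondecreasing convex function of the logarithm of the radius. For a harmonic function on an annulus, this mean is affine in the logarithm of the radius.

Below, $x$ has law $\mu$. The vector $\omega$ is independent of $x$, and its coordinates are independent and uniform on the complex unit circle.

\begin{lemma}[Complex noise]\label{lem:noise}
For every $\alpha>0$, $\ \E|f(x+4\omega)|^\alpha\le19^{\alpha r}\,\E|f(x)|^\alpha$.
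\end{lemma}

\begin{proof}
Let $(\xi,\xi',\xi'')$ be uniform on the unit sphere in $\R^3$, and put $z=\xi+\iota\xi'$. The law of $z$ is rotation invariant, and $\xi$ is uniform on $[-1,1]$ by Archimedes' theorem. For $\lambda\ne0$ let
\[
X(\lambda)=\tfrac12(\lambda z+\bar z/\lambda).
\]
When $|\lambda|=1$ this equals $\operatorname{Re}(\lambda z)$, so it is uniform on $[-1,1]$. Let $\mathbf X(\lambda)$ be a vector of $n$ independent copies of $X(\lambda)$.

For every outcome, $\zeta^rf(\mathbf X(1/\zeta))$ is a polynomial in $\zeta$. Hence $\E|\zeta^rf(\mathbf X(1/\zeta))|^\alpha$ is a continuous subharmonic function of $\zeta$. It equals $\E|f(x)|^\alpha$ on the unit circle. The maximum principle at $\zeta=1/19$ gives
\[
\E|f(\mathbf X(19))|^\alpha\le19^{\alpha r}\,\E|f(x)|^\alpha .
\]
It remains to prove that, for every continuous subharmonic function $u$ on $\C$,
\begin{equation}\label{eq:dom}
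\E\,u(\xi+4\omega_1)\le\E\,u(X(19)).
\end{equation}
Indeed, $|f|^\alpha$ is subharmonic in each variable, so we can then apply \eqref{eq:dom} to one coordinate at a time.

Write $z=\rho e^{\iota\theta}$ and condition on $\rho>0$. Let $J(\lambda)=(\lambda+1/\lambda)/2$. As $\theta$ varies, $X(19)=\rho J(19e^{\iota\theta})$ traces an ellipse centered at $0$, both of whose semi-axes exceed $9\rho$. Let $h$ be the harmonic function inside this ellipse with boundary values $u$. Then $u\le h$ inside the ellipse. The disc of radius $8\rho$ around $\xi=\rho\cos\theta$ lies inside it, so
\[
\E_{\omega_1}u(\xi+8\rho\omega_1)\le h(\xi).
\]
The function $h(\rho J(\lambda))$ is harmonic on $1/19<|\lambda|<19$ and continuous up to the boundary. Its means over the two boundary circles agree, because $J(\lambda)=J(1/\lambda)$. So its mean over the unit circle has the same value. That is, $\E_\theta h(\xi)=\E_\theta u(X(19))$. Averaging over $\rho$ gives
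\[
\E\,u(\xi+8\rho\omega_1)\le\E\,u(X(19)).
\]

Now condition on $\xi$ instead. We have $\xi'=\sqrt{1-\xi^2}\cos\varphi$ with $\varphi$ uniform, so $\rho\ge|\cos\varphi|$. Since $\E\ln|\cos\varphi|=-\ln2$, we get $\E[\ln(8\rho)\mid\xi]\ge\ln4$. Jensen's inequality, applied to the circular means of $u$ around $\xi$, gives $\E\,u(\xi+4\omega_1)\le\E\,u(\xi+8\rho\omega_1)$. This proves \eqref{eq:dom}.
\end{proof}

The next estimate is the point evaluation bound for Hardy spaces of the polydisc; see Cole and Gamelin \cite{CG}.

\begin{lemma}\label{lem:point}
If $g$ is a polynomial, $\alpha>0$, and $|a_i|<1$ for all $i$, then $|g(a)|^\alpha\prod_i(1-|a_i|^2)\le\E|g(\omega)|^\alpha$.
\end{lemma}

\begin{proof}
By iteration it suffices to take $n=1$. Apply the Poisson inequality at $a$ to the subharmonic function $|g(\zeta)|^\alpha|1-\bar a\zeta|^2$. The Poisson kernel is $(1-|a|^2)/|1-\bar a\omega|^2$, so $|g(a)|^\alpha(1-|a|^2)^2\le(1-|a|^2)\,\E|g(\omega)|^\alpha$.
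\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Write $N_p=N_p(f)$, put $\alpha=p/r$, and define
\[
S(x)=\max\big\{|f(x+h)|:\ h\in\C^n,\ \max_i|h_i|\le2,\ \|h\|\le2\sqrt p\big\}.
\]
Apply Lemma~\ref{lem:point} to $g(a)=f(x+4a)$ at $a=h/4$. Since $1/(1-y)\le e^{2y}$ for $0\le y\le1/4$, we obtain $S(x)^\alpha\le e^{p/2}\,\E_\omega|f(x+4\omega)|^\alpha$. By Lemma~\ref{lem:noise},
\[
\E\,S(x)^{p/r}\le(19\sqrt e\,N_p)^p\le(32N_p)^p .
\]
By Markov's inequality, the compact set $A=\{x\in[-1,1]^n:S(x)^{1/r}\le64N_p\}$ has $\mu(A)\ge1/2$.

Let $y\in[-1,1]^n$, let $x$ be a nearest point of $A$, and put $\Delta(y)=\|y-x\|$. The polynomial $P(\zeta)=f(x+\zeta(y-x))$ is bounded by $S(x)$ on the disc of radius $\delta=\min\{1,2\sqrt p/\Delta(y)\}$. The maximum principle for $\zeta^rP(1/\zeta)$ gives $|P(1)|\le\delta^{-r}S(x)$. Therefore
\begin{equation}\label{eq:growth}
|f(y)|^{1/r}\le64N_p\left(1+\frac{\Delta(y)}{2\sqrt p}\right).
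\end{equation}
The measure $\mu$ is the image of the standard Gaussian measure under a $1$-Lipschitz map: apply $2\Phi-1$ to each coordinate, where $\Phi$ is the normal distribution function. Gaussian concentration \cite{Led} then gives $\mu(\Delta>\lambda)\le e^{-\lambda^2/2}$ for $\lambda>0$. Integrating, $\|\Delta\|_q\le2\sqrt q$. Also $\Delta\le2\sqrt n$ everywhere. Take $L_q$ norms in \eqref{eq:growth}.
\end{proof}

For low quantiles we use the following case of Theorem~8 of \cite{CW}. It is obtained by applying that theorem, with $q=1$, to the real polynomial $|f|^2$ of degree at most $2r$.

\begin{theorem}[Carbery--Wright]\label{thm:CW}
There is an absolute constant $C$ such that $N_1(f)\cdot\mu(|f|\le\tau)\le C\tau^{1/r}$ for all $\tau\ge0$.
\end{theorem}

\begin{corollary}[From quantiles to norms]\label{cor:quantile}
There is an absolute constant $c>0$ such that, if $t>0$ and $\mu(|f|\le\tau)\ge2^{-320/t}$, then for every $q\in[2,\infty]$,
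\[
\tau^{1/r}\ge c\cdot2^{-320/t}\cdot\min\left\{1,\sqrt{\frac{\log(2+t)}{\min\{n,qr\}}}\right\}\cdot\|f\|_q^{1/r}.
\]
\end{corollary}

\begin{proof}
It suffices to find $p\ge1$ with $p=\Omega(\log(2+t))$ and $\tau^{1/r}=\Omega(2^{-320/t}N_p)$. Theorem~\ref{thm:moments} then compares $N_p$ with $N_{qr}=\|f\|_q^{1/r}$.

If $t<2^{34}$, take $p=1$ and use Theorem~\ref{thm:CW}. Otherwise take $p=(\log t)/34$. Theorem~\ref{thm:moments} gives $N_{2p}\le155N_p$. By the Paley--Zygmund inequality for $|f|^{p/r}$,
\[
\mu\big(|f|^{1/r}>N_p/2\big)\ge(1-2^{-p})^2\,155^{-2p}\ge2^{-17p}=t^{-1/2}.
\]
On the other hand, $\mu(|f|>\tau)\le1-2^{-320/t}\le320/t<t^{-1/2}$. Hence $\tau^{1/r}>N_p/2$.
\end{proof}

\section{The sublevel sets of small algebraic circuits}\label{sec:family}

We parametrize circuits by treating the constant terms of the gates as free parameters. This is a classical device; see \cite{Sch,HSi}.

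A \emph{shape} $\sigma$ is a choice, for each $1\le i\le s$, of two operands $u_i,v_i$ among $x_1,\dots,x_n,g_1,\dots,g_{i-1}$. There are at most $(n+s)^{2s}$ shapes. Given a shape and a vector $y$ of $3s+1$ parameters, set
\begin{equation}\label{eq:step}
g_i=y_{i,1}u_i+y_{i,2}v_i+y_{i,3}u_iv_i .
\end{equation}
Let $P_\sigma(x,y)$ be the part of $y_0+g_s$ of degree at most $r$ in $x$. Let $\cP(n,s,r)$ be the set of all polynomials $P_\sigma(\cdot,y)$, over all shapes $\sigma$ and all $y\in\C^{3s+1}$.

\begin{lemma}\label{lem:param}
Every member of $\Cbar(n,s,r)$ is a limit of members of $\cP(n,s,r)$. Each $P_\sigma$ has degree at most $2rs$ in $y$.
\end{lemma}

\begin{proof}
A circuit with at most $s$ wires can be written as fewer than $s$ binary operations. Subtract from every intermediate result its constant term. Each operation then has the form \eqref{eq:step}; an operand that was a constant is replaced by $x_1$ with zero coefficients. Pad to $s$ steps by copying the output, and let $y_0$ restore its constant term. So the truncation to degree $r$ of any size-$s$ circuit lies in $\cP(n,s,r)$. Truncation commutes with limits, which proves the first claim.

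No $g_i$ has a constant term in $x$. We claim that the part of $g_i$ of degree $j\ge1$ in $x$ has degree at most $(2j-1)i$ in $y$. By induction, the linear terms in \eqref{eq:step} contribute degree at most $1+(2j-1)(i-1)$, and the product contributes at most $1+(2j-2)(i-1)$. Both are at most $(2j-1)i$.
\end{proof}

We use the following form of the bound on sign patterns due to Warren and to Pollack and Roy; see \cite[Theorem 6.2.1]{Mat}.

\begin{theorem}\label{thm:signs}
Let $R\ge k\ge2$. Any $R$ real polynomials of degree at most $d$ in $k$ variables realize at most $(50dR/k)^k$ sign patterns in $\{-,0,+\}^R$.
\end{theorem}

\begin{corollary}\label{cor:traces}
Let $z_1,\dots,z_R\in\R^n$, with $R\ge9s$. As $f$ ranges over $\cP(n,s,r)$ and $\tau$ over $\R$, there are at most $(n+s)^{2s}(34rR)^{9s}$ distinct sets $\{i:|f(z_i)|^2\le\tau\}$.
\end{corollary}

\begin{proof}
Fix a shape. The polynomials $|P_\sigma(z_i,y)|^2-\tau$ have degree at most $4rs$ in the $6s+3\le9s$ real variables $\operatorname{Re}y$, $\operatorname{Im}y$ and $\tau$. Apply Theorem~\ref{thm:signs} and sum over shapes.
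\end{proof}

\section{Robust hitting sets}\label{sec:robust}

\subsection{A test for robustness}

Let $n,s,r,m,b,t$ be as in Theorem~\ref{thm:main}. Set
\begin{equation}\label{eq:params}
\gamma=\frac{80}{t}=\frac{80sb}{m},\qquad\beta=2^{-\gamma},\qquad M=8m^2\,2^{\lceil\gamma\rceil},\qquad D=2^{\,b+1+3\lceil\gamma\rceil}.
\end{equation}
Since $m\ge18s$, we have $\gamma\le5b$. Hence $M$ and $D$ are polynomial in $nrm$. Since $\gamma\ge1/m$, we have $1-\beta\ge1/(2m)$. We will also use
\[
8m^2/\beta\le M\le16m^2/\beta,\qquad D\ge4nrm/\beta^3 .
\]
In this subsection $\cH$ and $\cY$ are tuples, and points are counted with multiplicity.

\begin{definition}
A tuple $\cY\in G_D^M$ \emph{refutes} a tuple $\cH\in G_D^m$ if there is an $f\in\cP(n,s,r)$ such that at most $\beta^2M$ entries $z$ of $\cY$ satisfy $|f(z)|\le\|f\|_\cH$. We call $\cH$ \emph{accepted} if fewer than half of the tuples in $G_D^M$ refute it.
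\end{definition}

\begin{lemma}[Existence]\label{lem:exist}
Some $\cH\in G_D^m$ is accepted.
\end{lemma}

\begin{proof}
It suffices to show that a uniform $\cY$ refutes an independent uniform $\cH$ with probability less than $1/2$. Generate the pair by drawing $m+M$ independent grid points, permuting them at random, and letting the first $m$ form $\cH$. Condition on the points drawn.

If $\cY$ refutes $\cH$, then one of the sets $I$ counted in Corollary~\ref{cor:traces} has size at most $m+\beta^2M$ and contains all $m$ indices assigned to $\cH$. For a fixed $I$ of this size, that happens with probability at most
\[
\left(\frac{|I|}{m+M}\right)^m\le\left(\beta^2+\frac mM\right)^m\le\beta^m,
\]
because $m/M\le\beta/(8m)\le\beta(1-\beta)$.

We have $n+s\le2^b$ and $34r(m+M)\le578rm^2/\beta\le2^{4b}/\beta$. So there are at most $2^{38sb}\beta^{-9s}$ sets $I$. As $9s\le m/2$, the probability of refutation is at most $2^{38sb}\beta^{m/2}=2^{-2sb}<1/2$.
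\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
If $\cH$ is accepted, then $\mu(|f|\le\|f\|_\cH)\ge2^{-320/t}$ for every $f\in\cP(n,s,r)$.
\end{lemma}

\begin{proof}
Let $A=\{x:|f(x)|\le\|f\|_\cH\}$, and suppose that $\nu_D(A)\le\beta^3$. The number of entries of a uniform $\cY$ that lie in $A$ has mean and variance at most $\beta^3M$. By Chebyshev's inequality, it exceeds $\beta^2M$ with probability at most
\[
\frac{\beta^3M}{(\beta^2-\beta^3)^2M^2}=\frac1{\beta(1-\beta)^2M}\le\frac{4m^2}{\beta M}\le\frac12 .
\]
Then at least half of the tuples $\cY$ refute $\cH$, a contradiction. So $\nu_D(A)>\beta^3$, and Lemma~\ref{lem:round} gives
\[
\mu(A)\ge\beta^3-\frac{2nr}{D}\ge\beta^3\left(1-\frac1{2m}\right)\ge\beta^4=2^{-320/t}.\qedhere
\]
\end{proof}

\subsection{Limits on robustness}

The basic obstruction is a power of a linear form, whose norm comes from a very small part of the cube.

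\begin{lemma}\label{lem:linear}
Let $\ell(x)=N^{-1/2}\sum_{i=1}^N\sigma_ix_i$, where $\sigma_i\in\{\pm1\}$.
\begin{enumerate}
\item $\|\ell\|_p\ge\frac18\sqrt{\min\{N,p\}}$ for every $p\in[2,\infty]$.
\item For fixed $v\in[-1,1]^N$, $\tau>0$ and uniformly random signs, $\Pr[|\ell(v)|>\tau]\le2e^{-\tau^2/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The second part is Hoeffding's inequality. For the first, let $j=\min\{N,\lfloor p/2\rfloor\}$, so $j\ge\min\{N,p\}/4$. Write $\sigma_ix_i=\epsilon_i|x_i|$, with independent uniform signs $\epsilon_i$. Jensen's inequality in the $|x_i|$ gives $\E\,\ell^{2j}\ge(4N)^{-j}\,\E(\sum_i\epsilon_i)^{2j}$. Keeping only the terms in which $j$ distinct indices appear twice each,
\[
\E\Big(\sum_i\epsilon_i\Big)^{2j}\ge\binom Nj\frac{(2j)!}{2^j}\ge\left(\frac{2Nj}{e^2}\right)^j .
\]
Hence $\|\ell\|_p\ge\|\ell\|_{2j}\ge\sqrt j/4$.
\end{proof}

The second part of the next proof uses \v{S}id\'ak's inequality \cite{Sid}: for centered jointly Gaussian variables $Z_i$, $\Pr[\forall i\ |Z_i|\le\tau]\ge\prod_i\Pr[|Z_i|\le\tau]$. We apply it as in the discrepancy arguments of Gluskin and Giannopoulos \cite{Gia}. The third part is a packing argument of the kind used for lower bounds in sparse recovery \cite{DIPW}.

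\begin{proof}[Proof of Theorem~\ref{thm:limits}]
Adding points if necessary, assume $|\cH|=m$. The form $x_1^r$ satisfies
\begin{equation}\label{eq:trivial}
\|x_1^r\|_\cH\le1\le2^r\|x_1^r\|_q .
\end{equation}

\paragraph{Part 1.} Take $N=n$ and $\tau^2=2\ln(4m)$ in Lemma~\ref{lem:linear}. By a union bound, some choice of signs has $\|\ell\|_\cH\le\tau$. Then $f=\ell^r$ has size $O(n+\log r)$, and
\[
\|f\|_\cH\le\tau^r,\qquad\|f\|_q=\|\ell\|_{qr}^r\ge\big(\tfrac18\sqrt{\min\{n,qr\}}\big)^r .
\]
Take the better of this form and $x_1^r$.

\paragraph{Setup for parts 2 and 3.} Constants may now depend on $a$. By \eqref{eq:trivial} we may assume that $n$ is sufficiently large in terms of $a$. Put $d=a+1$ and $k=\lfloor s/(10d)\rfloor=\Theta(s)$. Let $\mathcal M$ be the set of multilinear monomials of degree $d$ in the last $\lfloor n/2\rfloor$ variables. Its size $U$ satisfies $U=\Omega(n^{a+1})=\Omega(nk)$.

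A linear combination $g$ of at most $2k$ of these monomials uses at most $2k(d+2)\le s/2$ wires. The remaining operations below use $O(n+\log r)$ wires, with an absolute constant. So for $C_0$ large enough all our circuits have size at most $s$. By orthogonality, $\|g\|_2=3^{-d/2}\|\mathbf g\|$, where $\mathbf g$ is the coefficient vector of $g$.

\paragraph{Part 2.} Let $\kappa=\min\{n,r\}$. By \eqref{eq:trivial} we may assume $r\ge2d$. Put $\tau^2=2\ln(8m/k)=O(\log(m/s))$, so that $2e^{-\tau^2/2}=k/(4m)$. Apply Lemma~\ref{lem:linear} to the first $\lceil n/2\rceil$ variables. Some choice of signs leaves at most $k/4$ points $v\in\cH$ with $|\ell(v)|>\tau$. We remove these points with a second factor.

Fix $k$ monomials of $\mathcal M$. The real combinations of them that vanish on these points form a space of dimension $k'\ge3k/4$. Let $\mathbf g$ be a standard Gaussian vector in this space. Each $g(v)$ has variance at most $k$, so \v{S}id\'ak's inequality gives
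\[
\Pr\big[\|g\|_\cH\le\tau\sqrt k\big]\ge\Big(1-\frac k{4m}\Big)^m\ge e^{-k/2}.
\]
The standard estimate $\Pr[\|\mathbf g\|^2\le\delta k']\le(e\delta)^{k'/2}$, with $\delta=e^{-3}$, shows that $\|\mathbf g\|^2\le k/27$ has probability at most $e^{-3k/4}$. So some $g$ in this space has $\|g\|_\cH\le\tau\sqrt k$ and $\|g\|_2=\Omega(\sqrt k)$.

Let $f=\ell^{r-d}g$. Since $g$ vanishes at every point of $\cH$ where $|\ell|>\tau$, we have $\|f\|_\cH\le\tau^{r-d+1}\sqrt k\le\tau^r\sqrt k$. The two factors use disjoint variables, so
\[
\|f\|_2=\|\ell\|_{2(r-d)}^{r-d}\,\|g\|_2\ge\big(\tfrac18\sqrt{\kappa/2}\big)^{r-d}\cdot\Omega(\sqrt k).
\]
Finally $\kappa^{d/2}\le r^{d/2}\le2^{dr/2}$. Hence $\|f\|_\cH/\|f\|_2\le O(\tau/\sqrt\kappa)^r$.

\paragraph{Part 3.} Greedily choose $k$-element subsets of $\mathcal M$, any two of which share at most $k/2$ elements. Each choice excludes at most $2^k(2eU/k)^{k/2}$ subsets, out of at least $(U/k)^k$. So we obtain at least $(U/(8ek))^{k/2}\ge n^{k/4}$ subsets.

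For each chosen subset, let $g'$ be a signed sum of its monomials with $\sum_{v\in\cH}g'(v)^2\le km$. Such signs exist, because this bound holds in expectation for random signs. Then $\sum_{v\in\cH}|g'(v)|\le m\sqrt k$.

Let $\eta=17n^{-k/(4m)}$. If $\eta>1$, the claim follows from \eqref{eq:trivial}. Otherwise the integer vector $(\lfloor g'(v)/(\eta\sqrt k)\rfloor)_{v\in\cH}$ has $\ell_1$ norm at most $2m/\eta$. The number of such vectors is at most
\[
2^m\binom{\lfloor2m/\eta\rfloor+m}{m}\le(6e/\eta)^m<n^{k/4}.
\]
So two of the signed sums give the same vector. Their difference $g$ has at most $2k$ terms, at least $k$ of them with coefficient $\pm1$. Thus $\|g\|_\cH\le\eta\sqrt k\le3^{d/2}\eta\,\|g\|_2$.

Let $j=\lfloor r/d\rfloor\ge r/(2d)$ and $f=g^jx_1^{r-jd}$. Since $g$ does not involve $x_1$, we have $\|f\|_2\ge2^{-d}\|g\|_2^j$. Therefore
\[
\|f\|_\cH/\|f\|_2\le2^d(3^{d/2}\eta)^j\le O\big(n^{-k/(8dm)}\big)^r .\qedhere
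\]
\end{proof}

\section{Existential theory of the reals}\label{sec:etr}

The counting hierarchy is the union of the classes $\mathsf{PP},\mathsf{PP}^{\mathsf{PP}},\dots$. It is contained in $\PSPACE$. If $L\in\CH$, then $\mathsf{NP}^L$ and $\mathsf{PP}^L$ are contained in $\CH$. Let $\mathsf{ETR}$ be the problem of deciding whether a Boolean combination of polynomial equations and inequalities with integer coefficients has a real solution.

\begin{theorem}[\cite{Mei,OAI}]\label{thm:etr}
$\mathsf{ETR}\in\CH$.
\end{theorem}

This is the only recent result that our proofs use. Replacing it by Canny's theorem \cite{Can} gives Theorem~\ref{thm:main} with the same parameters in polynomial space.

\begin{lemma}\label{lem:refute}
Given $n,s,r,m$ in unary and the tuples $\cH$ and $\cY$, deciding whether $\cY$ refutes $\cH$ is in $\mathsf{NP}^{\mathsf{ETR}}$.
\end{lemma}

\begin{proof}
Write $\cY=(z_1,\dots,z_M)$. Guess a shape $\sigma$ and a set $I\subseteq\{1,\dots,M\}$ with $|I|\le\beta^2M$. This size condition is the integer inequality $|I|^m2^{160sb}\le M^m$. Then ask whether there are $y\in\C^{3s+1}$ and $\tau\in\R$ with
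\[
|P_\sigma(v,y)|^2\le\tau\ \text{ for all }v\in\cH,\qquad|P_\sigma(z_i,y)|^2>\tau\ \text{ for all }i\notin I .
\]
Some guess receives a positive answer exactly when $\cY$ refutes $\cH$.

For each of the $m+M$ points, introduce unknowns for the values of the homogeneous parts of degrees $1,\dots,r$ of $g_1,\dots,g_s$. By \eqref{eq:step}, each of these is determined from earlier ones by an equation of degree at most three with $O(r)$ terms. Separating real and imaginary parts and clearing denominators gives an instance of $\mathsf{ETR}$ of polynomial size.
\end{proof}

\section{Construction of an optimal robust hitting set}\label{sec:construction}

\paragraph{Algorithm.} The input is $n,s,r,m$ in unary, with $m\ge18s$.
\begin{enumerate}
\item Compute $M$ and $D$ as in \eqref{eq:params}.
\item Determine the lexicographically first accepted tuple $\cH\in G_D^m$ one bit at a time, by asking whether the current prefix extends to an accepted tuple.
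\item Output the points of $\cH$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We check three things.

\paragraph{The algorithm produces a set.} An accepted tuple exists by Lemma~\ref{lem:exist}. Its coordinates are dyadic and have $O(\log D)=O(b)$ bits.

\paragraph{The set is robust.} Let $f\in\cP(n,s,r)$ be nonzero. By Lemma~\ref{lem:sound}, Corollary~\ref{cor:quantile} applies with $\tau=\|f\|_\cH$. This gives the required inequality for every $q\in[2,\infty]$. The inequality is trivial for $f=0$. Both of its sides are continuous in the coefficients of $f$, so by Lemma~\ref{lem:param} it holds on all of $\Cbar(n,s,r)$.

\paragraph{Complexity.} Refutation is in $\CH$, by Lemma~\ref{lem:refute} and Theorem~\ref{thm:etr}. Since $D$ is a power of two, the tuples $\cY$ correspond exactly to the bit strings of length $nM\log D$, which is polynomial. So acceptance is in $\mathsf{PP}$ relative to refutation. The question in step 2 is in $\mathsf{NP}$ relative to acceptance. It is therefore a fixed language in $\CH$, and the algorithm makes $nm\log D$ queries to it.
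\end{proof}

\end{document}
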